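\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\Tr}{Tr}

\title[Convergence to the self-consistent steady state]
{A short proof of convergence to the self-consistent
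Landauer--B\"uttiker steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornean and Marcelli proved that a finite sample with a weak Hartree
non-linearity, coupled to tight-binding leads, converges to a steady state
which does not depend on the initial state of the sample. We give an
elementary proof of their theorem, valid on an interval of coupling constants
six times as long. Existence of the limit, its self-consistency and the loss
of memory all follow from one inequality for the occupation numbers of the
sample. The limit is exactly the steady state of a non-interacting system.
\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{The problem and its history}
When a finite sample of independent fermions is connected to infinite leads,
its steady state is given by wave operators and its steady currents by the
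Landauer--B\"uttiker formula \cite{AJPP,N}. On the absolutely continuous
subspace, this state does not depend on how the coupling is switched on
\cite{CNZ}. Weak many-body interactions in the sample can be treated by
combining Dyson expansions with dispersive estimates; see \cite{CMP} and the
references there.

In a mean-field description the potential in the sample depends on the state,
and the evolution is non-linear. Physicists commonly compute the steady regime
by solving a stationary scattering problem self-consistently \cite{L}.
Stefanucci and Almbladh \cite{SA1,SA2} argued that if the effective potential
has a limit in time, then a steady current develops and is determined by that
limit. They also pointed out that the non-linear problem might have several
steady states, or none. Cornean and Marcelli \cite[Theorem 1.5]{CM} proved that
for a weak Hartree term, and under a dispersive assumption, the state does
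converge and forgets the initial condition in the sample. That theorem is our
subject. The proof in \cite{CM} is the only one known to us.

\subsection{What is new in this paper?}
The argument of \cite{CM} compares the non-linear propagator with the one at
zero interaction. This leads to a cubic integral equation for $N$ functions of
time with values in the one-particle Hilbert space. The equation is solved by
a contraction argument, each iterate is shown to converge at large times, the
limits are handled by a second contraction, and the two limiting procedures
are exchanged. Two further lemmas provide the intertwining properties of the
resulting operator.

We compare instead with the linear dynamics in which the occupation numbers
$n(t)\in[0,1]^N$ of the sample are frozen at an \emph{arbitrary} value $x$.
Let $F(x)$ be the vector of steady occupation numbers of this linear system.
Duhamel's formula gives, for some $\theta<1$,
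\begin{equation}\label{idea}
\limsup_{t\to\infty}\abs{n(t)-F(x)}\le\theta\,\limsup_{t\to\infty}\abs{n(t)-x}.
\end{equation}
At a point $x$ where the right-hand side is minimal, both sides must vanish.
Hence $n(t)$ converges to a fixed point of $F$. By \eqref{idea} it converges
to every fixed point of $F$, so there is only one.

This is the whole non-linear part of the proof. It needs no iteration, no
fixed point theorem and no exchange of limits, and not even the continuity of
$F$. The limit state is then given by an ordinary wave operator, whose
intertwining property is immediate.

The model and the results are stated in the remainder of this section.
Section~\ref{sec2} proves the theorem, and Section~\ref{sec3} extracts a
corollary from the proof. Appendix~\ref{app} checks that the evolution is well
defined. No result of \cite{CM} is assumed.

\subsection{The configuration space}
We keep the model and the notation of \cite{CM}. Let $\N=\{0,1,\dots\}$ and
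\[
\Hi=\ell^2(\N)\oplus\ell^2(\N)\oplus\C^N .
\]
The first two summands are the leads, with orthogonal projections
$\Pi_1,\Pi_2$. The third is the sample, with standard basis
$\zeta_1,\dots,\zeta_N$. We write $\Hi_c$ for the dense subspace of finitely
supported vectors.

Lead $j$ carries the Dirichlet Laplacian
$(h_j\psi)(m)=t_c\,(\psi(m+1)+\psi(m-1))$, where $t_c>0$ and $\psi(-1):=0$.
The unitary sine transform $\mathfrak F:\ell^2(\N)\to L^2(-2t_c,2t_c)$,
\begin{equation}\label{sine}
(\mathfrak F\psi)(2t_c\cos\vartheta)
=\sum_{m\ge0}\frac{\sin((m+1)\vartheta)}{\sqrt{\pi t_c\sin\vartheta}}\,\psi(m),
\qquad 0<\vartheta<\pi,
\end{equation}
turns $h_j$ into multiplication by the variable. The sample carries a
self-adjoint matrix $h_s$. Extending these operators by zero, we set
\[
H_L:=h_1+h_2,\qquad
H:=H_L+h_s+\tau\sum_{j=1}^2\big(\ketbra{S_j}{L_j}+\ketbra{L_j}{S_j}\big),
\]
where $\tau>0$, $S_j$ lies in the sample, and $L_j\in\Hi_c$ lies in lead $j$.
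Thus $H_L$ vanishes on the sample and $P_{\rm ac}(H_L)=\Pi_1+\Pi_2$. Wave
operators are denoted by
\[
W_-(K_1,K_2):=\slim_{t\to\infty}\ex^{-\iu tK_1}\ex^{\iu tK_2}P_{\rm ac}(K_2).
\]
The existence of those we use is proved in Lemma~\ref{lem:wave}.

\subsection{The initial state}
For $0<\beta_j\le\infty$ and $\mu_j\in\R$, let
$f_j(E):=(\ex^{\beta_j(E-\mu_j)}+1)^{-1}$, understood as the indicator function
of $(-\infty,\mu_j]$ when $\beta_j=\infty$. The system starts from
\[
\rho_i:=f_1(h_1)\oplus f_2(h_2)\oplus\rho_s ,
\]
where $\rho_s$ is any matrix with $0\le\rho_s\le1$. This includes the
self-consistent Fermi--Dirac matrices chosen in \cite{CM}. Note that
$0\le\rho_i\le1$ and $[\rho_i,H_L]=0$.

\subsection{The dynamics of the system}
Given $\lambda\ge0$ and real numbers $\nu_{jk}$, the Hartree potential of a
bounded self-adjoint operator $\gamma$ is
\[
V_\lambda\{\gamma\}:=\lambda\sum_{j,k=1}^N\nu_{jk}
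\scal{\zeta_k}{\gamma\,\zeta_k}\,\ketbra{\zeta_j}{\zeta_j}.
\]
The state $\rho(t)$ and the propagator $U(t)$ are defined for $t\ge0$ by
\begin{align}
\iu\rho'(t)&=\big[H+V_\lambda\{\rho(t)\},\rho(t)\big],
&\rho(0)&=\rho_i,\label{liouville}\\
\iu U'(t)&=\big(H+V_\lambda\{\rho(t)\}\big)U(t),
&U(0)&=1.\label{prop}
\end{align}
These equations have unique global solutions, $U(t)$ is unitary, and
$\rho(t)=U(t)\rho_iU^*(t)$; see Appendix~\ref{app}. The dispersive hypothesis
is the same as in \cite{CM}.

\begin{assumption}\label{as}
The function $t\mapsto\scal{f}{\ex^{\iu tH}g}$ belongs to $L^1(\R)$ for all
$f,g\in\Hi_c$.
\end{assumption}

\subsection{The main results}

\begin{theorem}\label{thm}
Let Assumption~\ref{as} hold. Put
\[
M:=\max_{1\le j,k\le N}\int_0^\infty\di t\,
\abs{\scal{\zeta_j}{\ex^{\iu tH}\zeta_k}},
\qquad \norm{\nu}_1:=\sum_{j,k=1}^N\abs{\nu_{jk}},
\]
and suppose that $q:=\lambda\norm{\nu}_1M<1/2$. Then there is an operator
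$0\le\rho_{\lambda,\infty}\le1$ with the following properties.

\smallskip
\noindent{\rm(a)} For every trace class operator $O$,
\[
\omega_\lambda(O):=\lim_{t\to\infty}\Tr\big(\rho(t)\,O\big)
=\Tr\big(\rho_{\lambda,\infty}\,O\big).
\]
Moreover, $A_{\lambda,\infty}:=\slim_{t\to\infty}\ex^{-\iu tH}U^*(t)$ exists and
\begin{equation}\label{formula}
\rho_{\lambda,\infty}
=A_{\lambda,\infty}^*\,W_-(H,H_L)\,\rho_i\,W_-(H_L,H)\,A_{\lambda,\infty}.
\end{equation}

\noindent{\rm(b)} $\rho_{\lambda,\infty}$ is the same for all choices of $\rho_s$.

\smallskip
\noindent{\rm(c)}
$\big[H+V_\lambda\{\rho_{\lambda,\infty}\},\rho_{\lambda,\infty}\big]=0$.

\smallskip
\noindent{\rm(d)} Suppose that $\beta_1=\beta_2$ and $\mu_1=\mu_2$, and write
$f_{\rm FD}:=f_1=f_2$. With the current operators $I_k:=\iu[H,\Pi_k]$,
$k=1,2$, we have
\[
\rho_{\lambda,\infty}=f_{\rm FD}\big(H+V_\lambda\{\rho_{\lambda,\infty}\}\big),
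\qquad\omega_\lambda(I_k)=0 .
\]

\noindent{\rm(e)} $\rho_{0,\infty}=W_-(H,H_L)\,\rho_i\,W_-(H_L,H)$.
\end{theorem}

\begin{remark}
We record what is due to others.
\begin{itemize}
\item For $q<1/12$ the statement is \cite[Theorem 1.5]{CM}, and
\eqref{formula} is the explicit formula to which that theorem refers.
\item Our tools are classical. Lemma~\ref{lem:decay} is a weak coupling
estimate in the spirit of Kato \cite{K}, and Lemma~\ref{lem:wave} is Cook's
method \cite{C}. Taking upper limits in a convolution inequality is a standard
device for Volterra equations, for which \cite{GLS} is a general reference.
\item The trace computation in the proof of (d) is taken from
\cite[Section 2.4]{CM}. We finish it with moments instead of uniform
approximation, so that zero temperature needs no separate treatment.
\end{itemize}
\end{remark}

The proof also identifies the limit. For $x$ in the cube $Q:=[0,1]^N$, define
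the \emph{frozen Hamiltonian}
\begin{equation}\label{frozen}
H(x):=H+\sum_{j=1}^Nv_j(x)\,\ketbra{\zeta_j}{\zeta_j},
\qquad v_j(x):=\lambda\sum_{k=1}^N\nu_{jk}x_k .
\end{equation}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm}, every $H(x)$, $x\in Q$, has purely
absolutely continuous spectrum. Let
\[
\sigma(x):=W_-(H(x),H_L)\,\rho_i\,W_-(H_L,H(x))
\]
be its non-interacting steady state. Then the $N$ equations
$x_k=\scal{\zeta_k}{\sigma(x)\zeta_k}$ have exactly one solution $x_*\in Q$,
and $\rho_{\lambda,\infty}=\sigma(x_*)$.
\end{corollary}

\begin{remark}
The steady currents are therefore exactly those of the non-interacting system
with sample Hamiltonian $h_s+V_\lambda\{\rho_{\lambda,\infty}\}$. A closed
equation for the occupation numbers appears in \cite[Remark 1.11]{CM} when
$f_1=f_2$; the corollary provides one for arbitrary temperatures and chemical
potentials. Also, the effective Hamiltonian of
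\cite[Corollaries 1.8 and 1.10]{CM} has the form $H(x)$ with $x\in Q$, so the
extra spectral hypothesis made there is automatically satisfied.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec2}

\subsection{The frozen Hamiltonians}
We need two linear facts. The first is that $H(x)$ inherits the decay of
$H=H(0)$. Set
\[
D_x(f,g):=\int_0^\infty\di t\,\abs{\scal{f}{\ex^{\iu tH(x)}g}}.
\]

\begin{lemma}\label{lem:decay}
For $x\in Q$ and $f,g\in\Hi_c$ we have $D_x(f,g)<\infty$. Moreover,
$D_x(\zeta_j,\zeta_k)\le M/(1-q)$ for all $j,k$.
\end{lemma}

\begin{proof}
Let $D_x^T$ be the same integral taken over $[0,T]$. Duhamel's formula
\[
\ex^{\iu tH(x)}=\ex^{\iu tH}
+\iu\int_0^t\di s\,\ex^{\iu(t-s)H}\big(H(x)-H\big)\ex^{\iu sH(x)}
\]
and Fubini's theorem give
\begin{equation}\label{born}
D_x^T(f,g)\le D_0(f,g)
+\sum_{j=1}^N\abs{v_j(x)}\,D_0(f,\zeta_j)\,D_x^T(\zeta_j,g).
\end{equation}
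Let $f$ run through $\zeta_1,\dots,\zeta_N$. Since
$M\sum_j\abs{v_j(x)}\le q$, we obtain
\[
(1-q)\max_jD_x^T(\zeta_j,g)\le\max_jD_0(\zeta_j,g).
\]
Insert this into \eqref{born} for the first claim, take $g=\zeta_k$ for the
second, and let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:wave}
For $x\in Q$, the limit
$\Omega(x):=\slim_{t\to\infty}\ex^{-\iu tH_L}\ex^{\iu tH(x)}$ exists on $\Hi$
and is an isometry. Furthermore:

\noindent{\rm(i)} the range of $\Omega(x)$ is contained in the leads;

\noindent{\rm(ii)} $\varphi(H_L)\,\Omega(x)=\Omega(x)\,\varphi(H(x))$ for every
locally bounded Borel function $\varphi$;

\noindent{\rm(iii)} $P_{\rm ac}(H(x))=1$, $W_-(H_L,H(x))=\Omega(x)$ and
$W_-(H(x),H_L)=\Omega(x)^*$.
\end{lemma}

\begin{proof}
The operator $H(x)-H_L$ is a finite sum of terms $\ketbra{u}{f}$ with
$f\in\Hi_c$. For $g\in\Hi_c$, Lemma~\ref{lem:decay} therefore shows that the
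derivative of $\ex^{-\iu tH_L}\ex^{\iu tH(x)}g$ has integrable norm on
$[0,\infty)$. So the limit exists on $\Hi_c$. By unitarity it exists on $\Hi$
and is isometric.

(i) Since $H_L\zeta_j=0$, the number $\scal{\zeta_j}{\Omega(x)g}$ is the limit
at infinity of $\scal{\zeta_j}{\ex^{\iu tH(x)}g}$. For $g\in\Hi_c$ this function
is integrable, so its limit is zero.

(ii) Shifting $t$ in the limit gives
$\ex^{\iu sH_L}\Omega(x)=\Omega(x)\ex^{\iu sH(x)}$ for all $s\in\R$. This
implies (ii), because spectral measures are determined by their Fourier
transforms.

(iii) If $\varphi$ is the indicator function of a Borel set of Lebesgue measure
zero, then $\varphi(H_L)$ vanishes on the leads. By (i) and (ii),
$\varphi(H(x))=0$. This proves the first two identities. Next let $g$ lie in
lead $j$, with $\mathfrak Fg\in C_c^\infty(-2t_c,2t_c)$. The derivative of
$\ex^{-\iu tH(x)}\ex^{\iu tH_L}g$ has norm
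$\tau\norm{S_j}\abs{\scal{L_j}{\ex^{\iu th_j}g}}$. This is integrable, since by
\eqref{sine} the scalar product is the Fourier transform of a $C_c^\infty$
function. Such $g$ span a dense subspace of the leads, so $W_-(H(x),H_L)$
exists. Taking matrix elements in its definition shows that its adjoint is
$P_{\rm ac}(H_L)\Omega(x)=\Omega(x)$.
\end{proof}

Part (iii) serves only to express the results in terms of $W_-$.

\subsection{Proof of Theorem \ref{thm}(a),(b)}
Put $B(t):=\ex^{-\iu tH_L}U^*(t)$. Since $\rho_i$ commutes with $H_L$, we have
$\rho(t)=B(t)^*\rho_iB(t)$. Define $n(t)\in Q$ and $F:Q\to Q$ by
\begin{equation}\label{nF}
n_k(t):=\scal{B(t)\zeta_k}{\rho_i\,B(t)\zeta_k},\qquad
F_k(x):=\scal{\Omega(x)\zeta_k}{\rho_i\,\Omega(x)\zeta_k}.
\end{equation}
Then $H+V_\lambda\{\rho(t)\}=H(n(t))$. With $\abs{\,\cdot\,}$ the maximum norm
on $\R^N$, let
\[
d(x):=\limsup_{t\to\infty}\abs{n(t)-x},\qquad \theta:=\frac{q}{1-q}<1 .
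\]

\begin{proposition}\label{prop:key}
For all $x\in Q$ and $g\in\Hi_c$,
\begin{align}
\limsup_{t\to\infty}\norm{B(t)g-\Omega(x)g}
&\le\lambda\norm{\nu}_1\,d(x)\,\max_jD_x(\zeta_j,g),\label{vector}\\
d(F(x))&\le\theta\,d(x).\label{key}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{prop},
\[
\frac{\di}{\di s}\,U^*(s)\ex^{\iu(t-s)H(x)}g
=\iu\,U^*(s)\big(H(n(s))-H(x)\big)\ex^{\iu(t-s)H(x)}g .
\]
Integrate over $0\le s\le t$ and put $r=t-s$. Since $U^*(s)$ and
$\ex^{-\iu tH_L}$ are unitary,
\begin{multline*}
\big\|B(t)g-\ex^{-\iu tH_L}\ex^{\iu tH(x)}g\big\|\\
\le\lambda\sum_{j,k=1}^N\abs{\nu_{jk}}\int_0^t\di r\,
\abs{n(t-r)-x}\,\big|\scal{\zeta_j}{\ex^{\iu rH(x)}g}\big| .
\end{multline*}
The factor $\abs{n(t-r)-x}$ is at most $1$, and for fixed $r$ its upper limit
as $t\to\infty$ is $d(x)$. The other factor is integrable on $[0,\infty)$ by
Lemma~\ref{lem:decay}. The reverse Fatou lemma now gives \eqref{vector}.

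For unit vectors $u,w$, the bound $\norm{\rho_i-\frac12}\le\frac12$ yields
\[
\abs{\scal{u}{\rho_iu}-\scal{w}{\rho_iw}}
=\abs{\operatorname{Re}\scal{u-w}{(\rho_i-\tfrac12)(u+w)}}\le\norm{u-w}.
\]
Hence $\abs{n_k(t)-F_k(x)}\le\norm{B(t)\zeta_k-\Omega(x)\zeta_k}$. By
\eqref{vector} and Lemma~\ref{lem:decay}, the upper limit of this norm is at
most $\lambda\norm{\nu}_1M(1-q)^{-1}d(x)=\theta\,d(x)$. Taking the maximum over
$k$ proves \eqref{key}.
\end{proof}

Since $\abs{d(x)-d(y)}\le\abs{x-y}$, the function $d$ attains its minimum on
$Q$ at some point $x_*$. By \eqref{key},
\[
d(x_*)\le d(F(x_*))\le\theta\,d(x_*),
\]
so $d(x_*)=d(F(x_*))=0$. In other words,
\begin{equation}\label{limit}
\lim_{t\to\infty}n(t)=x_*=F(x_*).
\end{equation}
If $y\in Q$ and $F(y)=y$, then \eqref{key} forces $d(y)=0$, so $y=x_*$. Thus
$x_*$ is the only fixed point of $F$.

Write $\Omega:=\Omega(x_*)$. By \eqref{vector}, $B(t)g\to\Omega g$ for
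$g\in\Hi_c$, and hence for all $g\in\Hi$. Therefore $\rho(t)=B(t)^*\rho_iB(t)$
converges weakly to
\begin{equation}\label{rhoinf}
\rho_{\lambda,\infty}:=\Omega^*\rho_i\,\Omega ,
\qquad 0\le\rho_{\lambda,\infty}\le1 .
\end{equation}
This gives the limit in (a) for $O$ of finite rank. It extends to the trace
class by density, because $\norm{\rho(t)}\le1$.

To obtain \eqref{formula}, write
$\ex^{-\iu tH}U^*(t)=\ex^{-\iu tH}\ex^{\iu tH_L}B(t)$. As $\Omega$ maps into
the leads, this converges strongly to $A_{\lambda,\infty}=W_-(H,H_L)\,\Omega$.
Letting $t\to\infty$ in
$B(t)=(\ex^{-\iu tH_L}\ex^{\iu tH})(\ex^{-\iu tH}U^*(t))$ then gives
$\Omega=W_-(H_L,H)A_{\lambda,\infty}$. By Lemma~\ref{lem:wave}(iii) at $x=0$,
this turns \eqref{rhoinf} into \eqref{formula}.

By Lemma~\ref{lem:wave}(i), none of the operators $\Omega(x)^*\rho_i\Omega(x)$
depends on $\rho_s$. The same is then true of $F$, of its only fixed point
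$x_*$, and of $\rho_{\lambda,\infty}$. This proves (b).

\subsection{Proof of Theorem \ref{thm}(c)}
Let $K:=H(x_*)$. The equation $F(x_*)=x_*$ implies that
$K=H+V_\lambda\{\rho_{\lambda,\infty}\}$. Lemma~\ref{lem:wave}(ii) gives
$H_L\Omega=\Omega K$, and so
\[
K\rho_{\lambda,\infty}=\Omega^*H_L\,\rho_i\,\Omega
=\Omega^*\rho_i\,H_L\Omega=\rho_{\lambda,\infty}K .
\]

\subsection{Proof of Theorem \ref{thm}(d)}
Now $\rho_i$ agrees with $f_{\rm FD}(H_L)$ on the leads. By
Lemma~\ref{lem:wave}(i),(ii),
\[
\rho_{\lambda,\infty}=\Omega^*f_{\rm FD}(H_L)\,\Omega
=\Omega^*\Omega\,f_{\rm FD}(K)=f_{\rm FD}(K).
\]
The projection $\Pi_k$ commutes with $H_L$ and with $K-H$. Hence
$I_k=\iu[K,\Pi_k]$, and this operator has finite rank. For $m\ge0$, the Leibniz
rule and cyclicity of the trace give
\[
(m+1)\Tr(K^mI_k)=\iu\Tr[K^{m+1},\Pi_k]
=\iu\Tr[K^{m+1}-H_L^{m+1},\Pi_k]=0,
\]
where the last step uses that $K^{m+1}-H_L^{m+1}$ has finite rank. So all
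moments of the compactly supported complex measure
$Z\mapsto\Tr(\chi_Z(K)I_k)$ vanish. By the Weierstrass theorem the measure is
zero, and $\omega_\lambda(I_k)=\Tr(f_{\rm FD}(K)I_k)=0$.

\subsection{Proof of Theorem \ref{thm}(e)}
If $\lambda=0$, then $U(t)=\ex^{-\iu tH}$, so $A_{0,\infty}=1$ in
\eqref{formula}. \qed

\section{Proof of Corollary \ref{cor}}\label{sec3}
Lemma~\ref{lem:wave}(iii) gives the absolute continuity, and shows that
$\sigma(x)=\Omega(x)^*\rho_i\Omega(x)$. The $N$ equations thus read $x=F(x)$,
whose only solution is the point $x_*$ in \eqref{limit}. Finally,
\eqref{rhoinf} says that $\rho_{\lambda,\infty}=\sigma(x_*)$. \qed

\appendix
\section{Global existence and uniqueness}\label{app}
The map $\gamma\mapsto-\iu[H+V_\lambda\{\gamma\},\gamma]$ acts on the real
Banach space of bounded self-adjoint operators, and it is bounded and Lipschitz
on bounded sets. By the Picard--Lindel\"of theorem, \eqref{liouville} has a
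unique local solution, whose lifetime is bounded below in terms of the norm of
the initial datum.

While this solution exists, \eqref{prop} is a linear equation with a norm
continuous self-adjoint generator. Its unique solution $U(t)$ is given by the
Dyson series and is unitary. The derivative of $U^*(t)\rho(t)U(t)$ vanishes, so
$\rho(t)=U(t)\rho_iU^*(t)$. In particular $\norm{\rho(t)}\le1$, and both
solutions extend to all $t\ge0$.

\end{document}
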